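\documentclass[12pt]{extarticle}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\cork}{cork}

\title{\bf Counting Solutions to the Scattering Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The number of solutions to the CEGM scattering equations is the maximum
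likelihood degree of the space $X(k,m)$ of $m$ points in general position in $\PP^{k-1}$.
We prove an asymptotic formula for this number, with an explicit constant, for every fixed
$k\geq 4$. For $k=3$ we find its exact order of magnitude, $m^{4m-20}/8^m$.
It follows that, for $k\ge4$, the regular solutions in a soft limit form an asymptotic
fraction $e^{-(k-1)^2}$ of all solutions. The proof shows that, in the range that matters
for the count, Pl\"ucker divisors meet transversally and as often as B\'ezout's Theorem
allows. It combines a likelihood degeneration with pluripotential theory and sparse
hypergraphs.
\end{abstract}

\section{Introduction}

The configuration space $X(k,m)$ parametrizes $m$ labeled points in linearly general
position in $\PP^{k-1}$, up to projective transformations. It is a smooth very affine
variety, on which the maximal minors $p_I$ of a $k\times m$ matrix do not vanish. For
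generic data $u$, the number of critical points of $\sum_I u_I\log p_I$ is the
{\em maximum likelihood (ML) degree} $\cN^{(k)}_m$. By Huh's theorem \cite{Huh},
$\cN^{(k)}_m=|\chi(X(k,m))|$.

In physics, the critical equations are the {\em scattering equations} of Cachazo, Early,
Guevara and Mizera \cite{CEGM}, who asked how many solutions they have. For $k=2$ the answer
is $(m-3)!$. For $k=3$ and $m=6,7,8,9$ it is $26$, $1\,272$, $188\,112$ and $74\,570\,400$,
by work of Cachazo, Umbert and Zhang \cite{CUZ}, of Agostini, Brysiewicz, Fevola, K\"uhne,
Sturmfels and Telen \cite{ABF}, and of Lam \cite[Appendix A]{ABF}. The value
$\cN^{(4)}_8=5\,211\,816$ was found numerically in \cite{ABF}.

The method of \cite{ABF,CUZ} is the {\em soft limit}, in which the data attached to one
point tend to zero. The {\em regular} solutions stay inside $X(k,m)$, and they are counted by
a discriminantal arrangement. The {\em singular} solutions approach matroid strata. These
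become arbitrarily complicated as $m$ grows, by Mn\"ev's Universality Theorem.

We determine the size of $\cN^{(k)}_m$ without classifying those strata. For fixed $k\ge4$,
\begin{equation}\label{eq:main}
\cN^{(k)}_m\,\sim\,\gamma_k\cdot m^{-(k^2-1)(2k-1)/2}
\left(\frac{m^{(k-1)^2}}{(k-1)!^{\,k}}\right)^{m}
\end{equation}
with an explicit constant $\gamma_k$. For $k=3$ the two sides agree up to a bounded factor,
which we do not determine. The right hand side is a B\'ezout number, in the spirit of the
generic ML degrees in \cite{CHKS}. It gives an upper bound easily. The difficulty is that
the divisors $\{p_I=0\}$ are rigid and far from generic, so that tangencies, excess
components or incidence theorems could absorb most of that number.

The paper is organized as follows. In Section \ref{sec2} we state the result and prove the
upper bound. We also reduce the lower bound to counting transverse intersection points of
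Pl\"ucker divisors, which we call vertices. This uses a degeneration in which nearly all
minors are soft.

Section \ref{sec3} contains two estimates for measures on $\PP^{k-1}$ that are close to
uniform. In Section \ref{sec4} we perturb the minors at random. We show that the perturbed
equations attain the B\'ezout number asymptotically, and that their solutions are nearly
uniform clouds of points.

In Section \ref{sec5} we prove that these clouds have no hidden structure at fine scales.
Section \ref{sec6} removes the perturbation: almost every solution is close to a true vertex.
In Section \ref{sec7} we bound the number of further minors that vanish there, and we complete
the proof.

\section{Vertices and the B\'ezout number}\label{sec2}

We fix $k\ge3$ and let $m\to\infty$. We write $X=X(k,m)$, $d=k-1$, $N=\binom mk$ and
$D=\dim X=dm-(k^2-1)$. A $k$-subset $I$ of $[m]$ is identified with its minor $p_I$.
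Constants $C$, and those implied by $\lesssim$, depend only on $k$ and on other fixed
parameters.

Let $Q=(\PP^d)^m/\!/{\rm SL}_k$. Its ample class $L$ is normalized so that the sections of
$tL$ are the invariants of degree $t$ in each point. The sum of all Pl\"ucker divisors has
class $\binom{m-1}{d}L$. This suggests the {\em B\'ezout number}
$$\cV\,=\,\binom{m-1}{d}^{D}\,\frac{L^D}{D!}\,=\,\Bigl(\frac{kN}{m}\Bigr)^{D}\,\frac{L^D}{D!}.$$

\begin{theorem}\label{thm:main}
For $k\geq4$ we have $\cN^{(k)}_m\sim\cV$. For $k=3$ the ratio $\cN^{(3)}_m/\cV$ lies between
two positive constants. For all $k\ge3$, the number $\cV$ is asymptotic to the right hand side
of \eqref{eq:main}, where
$$\gamma_k\,=\,e^{-kd^2/2}\;d!^{\,k^2-1}\,(k(k+1))^{(k^2-1)/2}\,
\frac{\sqrt k}{(2\pi)^{d/2}}\,\prod_{j=1}^d j!\,.$$
\end{theorem}

\begin{corollary}
For $k\ge4$, the fraction of regular solutions in the soft limit tends to $e^{-(k-1)^2}$.
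For $k\ge3$, the sequence $\cN^{(k)}_m$ satisfies no linear recurrence with polynomial
coefficients.
\end{corollary}

\begin{proof}
There are ${\rm Soft}\cdot\cN^{(k)}_m$ regular solutions on $X(k,m+1)$, where ${\rm Soft}$
counts the bounded regions of the generic discriminantal arrangement \cite{ABF,CUZ}.
By \cite[Theorem 3.3]{ABF}, its top Betti number dominates. That number is at most
$\binom md^d/d!$, and at least the number of ways to choose $d$ disjoint $d$-sets.
Hence ${\rm Soft}\sim m^{d^2}/d!^k$, and \eqref{eq:main} gives the first claim.

Given a recurrence, the series $\sum_m\cN^{(k)}_m z^m/m!^{d^2}$ would satisfy a linear
differential equation over $\mathbb Q(z)$. Its radius of convergence would then be algebraic.
But that radius is $d!^ke^{-d^2}$.
\end{proof}

\begin{example}[$k=3,4$]
The sequence $26,\,1\,272,\,188\,112,\ldots$ has order $m^{4m-20}/8^m$. For $k=4$ we get
$\cN^{(4)}_m\sim\gamma_4\,m^{9m-105/2}/1296^m$. About $45\%$ of the solutions on $X(4,8)$ are
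regular \cite[\S 6]{ABF}, whereas the limiting fraction is $e^{-9}\approx0.012\%$.
\end{example}

We begin with the last assertion of the theorem. It follows from the next lemma and from
$\binom{m-1}d^D\sim e^{-kd^2/2}(m^d/d!)^D$.

\begin{lemma}\label{lem:vol}
We have $\,L^D/D!\sim d!^{-m}\sqrt k\,(2\pi)^{-d/2}\,(k(k+1)/m)^{(k^2-1)/2}\prod_{j=1}^dj!$.
\end{lemma}

\begin{proof}
We count invariants of degree $t$ with Weyl's integration formula, rescale the torus by $t$,
and let $t\to\infty$. The rescaled character of ${\rm Sym}^t\CC^k$ is $O(t^d/(1+|\xi|))$, so
dominated convergence gives
$$\frac{L^D}{D!}=\frac{\sqrt k}{k!\,(2\pi)^d\,d!^m}\int_{\xi_1+\cdots+\xi_k=0}
\prod_{i<j}(\xi_i-\xi_j)^2\,f(\xi)^m\,\dd\xi .$$
Here $f$ is the characteristic function of the centered uniform distribution on the
probability simplex. Thus $f(\xi)=1-|\xi|^2/(2k(k+1))+O(|\xi|^3)$. Now apply Laplace's method
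and Mehta's integral
$\int\prod_{i<j}(\xi_i-\xi_j)^2e^{-|\xi|^2/2}\,\dd\xi=(2\pi)^{d/2}\prod_{j=1}^kj!$.
\end{proof}

A {\em frame} is an ordered $(k+1)$-tuple of the points. Putting it in standard position
identifies $X$ with an open subset of a torus with $D$ coordinates $x_{ij}$, as in
\cite[\S 2]{ABF}.

\begin{proposition}\label{prop:upper}
We have $\cN^{(k)}_m\le(1+o(1))\exp(O(m^{3-k}))\,\cV$.
\end{proposition}

\begin{proof}
The cyclic group of order $m$ has $n=(N/m)(1+O(m^{-k/2}))$ orbits on $k$-sets. For each orbit
$o$, let $B_o$ be the product of the $m$ cyclic shifts of one of its minors. This has degree
$k$ in each point. Let $B_1$ contain $p_{1\ldots k}$, and use the frame $1,\ldots,k+1$.
The functions $x_{ij}$ and $B_o$ embed $X$ as a closed subvariety of a torus. By \cite{Huh},
the ML degree counts the critical points of $\sum u_o\log B_o+\sum v_{ij}\log x_{ij}$.

By Cramer's rule, $\partial_{ij}=x_{ij}\,\partial/\partial x_{ij}$ sends an invariant to an
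invariant divided by $p_{1\ldots k}$. Hence $B_1\partial_{ij}B_o$ is an invariant of degree
$2k$. Setting $y_o=u_o/B_o$, each critical point gives an isolated solution in
$Q\times\PP^{n-1}$ of
$$u_1y_oB_o=u_oy_1B_1\quad(o\ne1),\qquad
B_1\Bigl(u_1\sum_oy_o\,\partial_{ij}B_o+v_{ij}\,y_1B_1\Bigr)=0 .$$
These equations have ample classes $\zeta+kL$ and $\zeta+2kL$, where $\zeta$ is the hyperplane
class. So the number of isolated solutions is at most
$$k^DL^D\sum_j\binom{n-1}{D-j}\binom Dj2^j\,\le\,k^DL^D\,\frac{(n+2D)^D}{D!}.$$
The claim follows because $D^2/n=O(m^{3-k})$.
\end{proof}

A {\em vertex} is a pair $(H,x)$, where $x\in Q$ is stable with trivial stabilizer in
${\rm PGL}_k$, and $H$ is a set of $D$ minors that vanish at $x$ and have independent
differentials. The differentials of all minors vanishing at $x$ form a matroid, with basis $H$.
The {\em defect} of the vertex is $\sum_I1/|C_I|$. Here $I$ runs over the vanishing minors
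outside $H$, and $C_I\subseteq H\cup\{I\}$ is the fundamental circuit.

The next lemma is a likelihood degeneration. Its appeal to broken circuits parallels the
description of tropical critical points of linear models in \cite{AEP}.

\begin{lemma}\label{lem:soft}
For $\theta<1$, the ML degree is at least $1-\theta-O(m^2/N)$ times the number of vertices of
defect at most $\theta$.
\end{lemma}

\begin{proof}
At such a vertex $(H,x)$, at most $2D$ minors vanish, and their differentials $\ell_I$ are
nonzero. Choose a random frame. With probability $1-O(m^2/N)$, no vanishing minor contains
$k-1$ frame points, and then $x$ lies in the coordinate torus.

Consider $\sum v_{ij}\log x_{ij}+t\sum u_I\log p_I$ for generic $u,v$. At the point $x+tz$, its
critical equations tend, as $t\to0$, to $\lambda+\sum u_I\ell_I/\ell_I(z)=0$. Here $\lambda$ is
a generic covector and the sum is over the vanishing minors. The solutions of this system are
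simple. Their number is the degree of a reciprocal linear space, which is the number of bases
containing no broken circuit \cite{PS,SSV}. For small $t$ they give distinct nondegenerate
critical points near $x$, and the ML degree bounds the total number of these. For a random
order of the minors, $H$ contains a broken circuit only if some $I$ is the least element of
$C_I$. This has probability at most $\theta$.
\end{proof}

Theorem \ref{thm:main} is now a consequence of the following result, whose proof occupies the
rest of the paper.

\begin{theorem}\label{thm:vertices}
For some $\theta=o(1)$, the number of vertices of defect at most $\theta$ is at least
$(1-o(1))\cV$ if $k\ge4$, and at least a positive constant times $\cV$ if $k=3$.
\end{theorem}

\section{Measures close to uniform}\label{sec3}

Points of $\PP^d$ are represented by unit vectors, and their distance is
$\arccos|\langle x,y\rangle|$. Let $\sigma$ be the uniform probability measure, and let $W(\mu)$
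be the quadratic Wasserstein distance from $\mu$ to $\sigma$. We call $\mu$ {\em balanced} if
$\int xx^*\dd\mu$ is a scalar matrix. In this section $r\to0$ is a parameter, and
$s_0=r^{1/4}$. If $W(\mu)\le2r$, then
\begin{align}
\mu\{x:|\ell(x)|\le\theta\}&\lesssim\theta^2+r&&\text{for every unit linear form }\ell,\label{eq:hyp}\\
\mu^{d}\{|\det(z,x_1,\ldots,x_d)|\le s\}&\lesssim s^2&&\text{for every }z\text{ and all }s\ge s_0.\label{eq:coarse}
\end{align}
Indeed, only mass $O(r)$ is transported farther than $\sqrt r$, and a test function with
Lipschitz constant $1/s$ has error $O(r/s)$.

Let $b$ be a smooth radial function on $\CC$ with compact support. Our first estimate is an
instance of the high--low method from incidence geometry; see \cite{GSW}.

\begin{lemma}\label{lem:radon}
Let $\lambda$ be a measure of mass at most $1$ on linear forms with $\eps\le|\ell|\le1$. Put
$f_s(z)=s^{-2}\int b(\ell(z)/s)\,\dd\lambda(\ell)$. Let $s\le s_0$, and suppose that the pairs
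of forms at angle at most $\theta$ have $\lambda^2$-measure at most
$\Gamma\theta^2(\theta+\gamma)$ for all $\theta\ge s$. Then
$$\|f_s-f_{s_0}\|^2_{L^2(\sigma)}\lesssim\eps^{-6}\,\Gamma\,(s_0+\gamma)\log^2(1/s).$$
\end{lemma}

\begin{proof}
For $t\le t'\le2t$, the function $\beta(w)=t^{-2}b(w/t)-t'^{-2}b(w/t')$ has integral zero.
For forms at angle $\theta$ we claim that
$|\int\beta(\ell)\beta(\ell')\dd\sigma|\lesssim\eps^{-6}t^2(t+\theta)^{-4}$.
If $\theta\lesssim t/\eps$, this follows from Cauchy--Schwarz. Otherwise, take orthonormal
coordinates $z_1,z_2$ for the span of $\ell,\ell'$. Their density is proportional to
$(1-|z_1|^2-|z_2|^2)^{k-3}$. On the support of the integrand this is constant up to
$O((t/\eps\theta)^2)$. The constant part integrates to zero, and the change of variables to
$(\ell,\ell')$ costs $O(\eps^{-4}\theta^{-2})$. This proves the claim.

Summing over dyadic $\theta$ gives $\|f_t-f_{t'}\|^2\lesssim\eps^{-6}\Gamma(t+\gamma)$. Now sum
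over dyadic $t$.
\end{proof}

Fix a smooth radial function $\phi$ that equals $\log|p|^2$ for $|p|\ge1$, and set
$\phi_s(p)=\phi(p/s)+\log s^2$.

\begin{proposition}\label{prop:energy}
There is a constant $0<c<1$ such that, for $s_1=r^{1+c}$ and all balanced $\mu$ with
$W(\mu)\le r$, we have $\mu^k\{|\det|\le s_1\}\lesssim r^{2+c/2}$ and
$$\Bigl|\int\phi_{s_1}(\det)\,\dd\mu^k-\int\phi_{s_1}(\det)\,\dd\sigma^k\Bigr|
\le\frac8k\,W(\mu)^2+o(r^2).$$
\end{proposition}

\begin{proof}
Let $\Lambda_s(\mu)=\int b(\det/s)\,\dd\mu^k$. We first show that
\begin{equation}\label{eq:scale}
|\Lambda_s(\mu)-\Lambda_s(\sigma)|\lesssim s\,r^2+r^{2+c/2}\qquad\text{for }s_1\le s\le1.
\end{equation}
Take $k$ independent optimal couplings $(y_i,x_i)$ of $\sigma$ and $\mu$, with distances $t_i$.
Given $y_1$ and $y_2$, the probability of $|\det y|\le R$ is $O(R^2|y_1\wedge y_2|^{-2})$. The
last factor lies in $L^{3/2}$. So, for any function $h\geq 0$ of the second coupling,
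\begin{equation}\label{eq:holder}
\EE\bigl[h\cdot1_{|\det y|\le R}\,\big|\,y_1\bigr]\lesssim R^2\|h\|_3 .
\end{equation}

{\em Suppose $s\ge r^{1-c}$.} Expand $\mu^k$ in powers of $\nu=\mu-\sigma$. The linear terms
vanish by unitary invariance. A term with $j\ge3$ factors $\nu$ is the expectation of a
$j$-fold difference of $b(\det/s)$. If $t_1$ is the largest of the $j$ distances, that
difference is $O(\min(1,t_1/s)^2\min(1,t_2/s))$. It vanishes unless
$|\det y|\lesssim s+t_1$. By \eqref{eq:holder}, the term is $O(r^2(r/s)^{2/3})$.

For $j=2$ we integrate out the last point. The result is a function of
$\ell=x_1\wedge\cdots\wedge x_d$ whose $a$-th derivatives are $O(s^2(s+|\ell|)^{-2-a})$. Split it
into smooth pieces of size $(s/R)^2$ supported on $|\ell|\lesssim R$, for dyadic $R\ge s$.
Given $y_1$, the probability of $|y_1\wedge\cdots\wedge y_d|\le R$ is $O(R^4)$. Assume
$t_1\ge t_2$. The range $t_1\le R$ contributes $O(s^2r^2)$ for each $R$. By Cauchy--Schwarz in
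the second coupling, the range $t_1>R$ contributes $O((s/R)^2(r/R)r^2)$. Summing over $R$
proves \eqref{eq:scale}.

{\em Suppose $s\le r^{1-c}$.} It suffices to show that
$\Lambda_s(\mu)=(s/s_0)^2\Lambda_{s_0}(\mu)+O(r^{2+c})$. Indeed, this applies to $\sigma$ as
well, and the scale $s_0$ was treated above. Put $t_*=r^{1-10c}$ and $\eps=r^{13c}$.

We first discard the tuples whose largest distance, say $t_1$, exceeds $t_*$. At scale $s_0$
they contribute $O(r^{20c}s_0^2)$, by \eqref{eq:coarse}. At scale $s$, those with another
distance above $r^{1-2c}$ contribute $O(r^{2+4c/3})$, by \eqref{eq:holder}. The rest have
$|\det(x_1,y_2,\ldots,y_k)|\lesssim r^{1-2c}$ and contribute $O(r^{2+16c})$. Next we discard
the tuples with $|x_1\wedge\cdots\wedge x_d|<\eps$. At either scale $s'$ they contribute
$O(\eps^2(s'+t_*)^2)=O(r^{4c}s'^2)$.

What remains is $s'^2\int f_{s'}\dd\mu'$. Here $\mu'$ is the part of $\mu$ that moved by at
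most $t_*$, and $\lambda$ is the law of the wedge product under $\mu'^d$, restricted to norms
at least $\eps$. Pairs at angle at most $\theta$ have measure $O((\theta+t_*/\eps)^4)$.
Lemma \ref{lem:radon} gives $\|f_s-f_{s_0}\|^2\le r^{1/4-O(c)}$. This function is bounded by
$r^{-O(c)}$ and has Lipschitz constant $r^{-1-O(c)}$. Hence the $t_*$-neighborhood of the set
where it exceeds $r^{3c}$ in absolute value has measure at most $r^{1/4-O(c)}$. For small $c$
we get $\int|f_s-f_{s_0}|\dd\mu'\lesssim r^{3c}$. This proves \eqref{eq:scale}, and with it the
first assertion.

The differences $\phi_s-\phi_{s/2}$ have the form $b(p/s)$. So we may replace $s_1$ by a small
fixed $s$, at the cost of $O(sr^2)+o(r^2)$. Up to $O(r^3)$, only the quadratic term
$\binom k2\iint\kappa_s\,\dd\nu\,\dd\nu$ is left, where $\kappa_s$ is a smooth invariant kernel.
Since $\mu$ is balanced, we may delete its component in the first spherical harmonics. Let
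$e_j(s)$ be its eigenvalue on the $j$-th harmonics, where the Laplacian has eigenvalue
$4j(j+d)$. Taylor expansion along the couplings and Bessel's inequality for the gradients of the
harmonics give
$$\Bigl|\iint\kappa_s\,\dd\nu\,\dd\nu\Bigr|\le\max_{j\ge2}\,4j(j+d)|e_j(s)|\cdot W(\mu)^2+O(r^3).$$
Apply \eqref{eq:scale}, whose proof did not use balancing, to infinitesimal perturbations of
$\sigma$ by a harmonic. This shows that $j(j+d)|e_j(s)-e_j(0)|\lesssim s$, uniformly in $j$.
The kernel $\kappa_0$ is $\log|x_1\wedge x_2|^2$ plus a constant. Its Jacobi expansion gives
$$e_j(0)=-\frac{j!\,(j-1)!}{(d)_j\,(d+1)_j},\qquad\text{so}\qquad
4j(j+d)|e_j(0)|=4d\binom{j+d-1}{j}^{-2}.$$
For $j\ge2$ this is at most $16/(dk^2)$. Multiplying by $\binom k2$ gives $8/k$.
\end{proof}

\section{Perturbing the minors}\label{sec4}

From now on $r=m^{-1/(10k)}$, $\,T=r^{-c/4}$ and $\eta=e^{-T}$. By the Kempf--Ness Theorem, each
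$x\in Q$ is represented by unit vectors whose empirical measure is balanced. We evaluate minors
and wedge products $x_B=\bigwedge_{i\in B}x_i$ on this representative, and we write $W(x)$ for
the value of $W$ on that measure.

A single minor admits no invariant deformation, but a product of disjoint minors does. Fix a
large constant $A$. A {\em block} $g$ is a set of $A$ disjoint minors. Let $P_g$ be their
product, and let $R_g=\sum|P_{g'}|^2$, summed over all blocks $g'$ on the same $kA$ points. If
$R_g=0$, then at least $A$ of these points lie on a hyperplane, by Edmonds' theorem \cite{Edm}.
Hence \eqref{eq:hyp} and a net of hyperplanes give, for $W(x)\le2r$ and $\theta\ge\sqrt r$:
\begin{equation}\label{eq:unstable}
\text{the fraction of blocks within distance $\theta$ of $\{R_g=0\}$ is }O(\theta^A).
\end{equation}
The same holds among the blocks that contain a given minor.

Choose $D$ independent uniform blocks $g_1,\ldots,g_D$. For each of them impose the equation
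\begin{equation}\label{eq:pert}
a_0P_g+\eta\sum_{g'}a_{g'}P_{g'}=0,
\end{equation}
with independent complex Gaussian coefficients. Let $M$ be the expected number of solutions in
$X$, and put $M_0=(kA/m)^DL^D=D!\,(A/N)^D\,\cV$.

\begin{proposition}\label{prop:barrier}
We have $M\le M_0$, and the expected number of solutions with $W(x)<r$ is $(1-o(1))M_0$.
\end{proposition}

\begin{proof}
Let $\omega$ be the reduced K\"ahler form on $Q$ in the class $L$. Put
$\lambda_g=\log(|P_g|^2+\eta^2R_g)$ and $u=\frac m{kA}\EE_g\lambda_g$. This function is
$\omega$-plurisubharmonic ($\omega$-psh). By the Poincar\'e--Lelong formula, the solutions have
expected density $(kA/m)^D(\omega+\dd\dd^cu)^D$ on $X$. We use that the total non-pluripolar
Monge--Amp\`ere mass can only decrease when a potential becomes more singular
\cite[Theorem 1.16]{BEGZ}, applied on a resolution of $Q$. This gives $M\le M_0$. For the lower
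bound we build a barrier from two ingredients.

First, let $\psi(x)=\sup_y\sum_i\log|\langle x_i,y_i\rangle|^2$, where $y$ runs over
configurations of unit vectors whose empirical measure has $W\le r/100$. Put
$\Psi(x)=\inf_{h\in{\rm SL}_k}\psi(hx)$. By the minimum principle of Kiselman and Loeb
\cite{Loeb}, $\Psi$ is $\omega$-psh. Since $\log\cos^2\theta\le-\theta^2$, we have
$\Psi\le-m(W-r/100)^2$ where $W\ge r/100$. Where $W<r/100$, the geodesically convex function
$h\mapsto\psi(hx)$ has a local minimum at the identity, so $\Psi=0$.

Second, let $\chi_g$ be a smooth unitarily invariant cutoff on the points of $g$. It equals $1$
within distance $\sqrt r$ of $\{R_g=0\}$ and vanishes beyond $2\sqrt r$. By \L ojasiewicz's
inequality, $|\log R_g|\le K/8$ on $\{\chi_g<1\}$ for some $K=O(\log m)$. Let $\psi_g$ be
$\log R_g+K\chi_g-K/2$ on $\{\chi_g\ge3/4\}$, and the positive part of this expression elsewhere.
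Then $\psi_g=\log R_g+O(\log m)$, and $\psi_g=0$ where $\chi_g\le1/4$. On $\{W\le r\}$ the
Kempf--Ness function has Hessian $\gtrsim m$, so balanced representatives vary with
polynomially bounded derivatives. Hence $\dd\dd^c\psi_g\gtrsim-m^C\omega$, with an exponent
independent of $A$. By \eqref{eq:unstable}, the function $\Psi'=\frac m{kA}\EE_g\psi_g$ has
$\dd\dd^c\Psi'\ge-m^{-5}\omega$ on $\{W\le r\}$ if $A$ is large.

The difference $\lambda_g-\psi_g-\sum_{I\in g}\phi_{s_1}(p_I)$ is always $O(T)$. It is $O(\eta)$
if $\chi_g=0$ and all minors of $g$ exceed $s_1$. Put
$E=\frac mk\int\phi_{s_1}(\det)\dd\sigma^k$. Proposition \ref{prop:energy} now gives, on
$\{W\le r\}$,
$$|u-\Psi'-E|\le\frac8{k^2}\,mW^2+o(mr^2)\le\frac89\,mW^2+o(mr^2).$$
The function $B=0.99\,\Psi+\Psi'+E+0.01\,mr^2$ is $\omega$-psh on $\{W<r\}$. It satisfies $B<u$
near $\{W=r\}$, and $B>u$ on $\{W<r/100\}$, and $B-u$ is bounded above. Replace $u$ by
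$\max(u,B)$ on $\{W<r\}$. This changes neither the total mass nor the mass outside $\{W<r\}$.
Therefore
$$\int_{X\cap\{W<r\}}(\omega+\dd\dd^cu)^D\ge(1-m^{-5})^D\int_{\{W<r/100\}}\omega^D .$$

By \cite{DH}, $\omega^D/L^D$ is the law of $m$ independent uniform points conditioned to be
balanced. By the local central limit theorem for $\sum x_ix_i^*$, each half of the points has
bounded density with respect to independent points. For these, $W=o(r)$ in probability. So the
last integral is $(1-o(1))L^D$.
\end{proof}

We now consider a {\em random solution}: the probability of an event is the expected number of
solutions for which it occurs, divided by $M$. We write {\em whp} for ``with probability
$1-o(1)$''. For given blocks, the number of solutions is almost surely constant, so the
coefficients remain Gaussian. Let $J_j$ be the smallest minor of $g_j$ at the solution $x$, and
let $H=\{J_1,\ldots,J_D\}$. Then whp
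$$W(x)<r\qquad\text{and}\qquad|p_J(x)|\le\eta_1:=\eta^{1/(2A)}\quad\text{for all }J\in H.$$

\begin{lemma}\label{lem:law}
The law of the blocks of a random solution has the following properties.
\begin{enumerate}
\item[(a)] It is at most $C^m$ times the uniform law.
\item[(b)] Up to order, it is at most $m^C$ times the law in which each of $m-k-1$ fixed points
picks $d$ independent uniform blocks containing it.
\item[(c)] For fixed $t$, the law of $(g_1,\ldots,g_t)$ is $O(1)$ times the uniform law.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a frame. The equations are multilinear on $(\PP^d)^{m-k-1}$. Their B\'ezout bound is the
number of ways to assign each block to one of its points so that every point outside the frame
receives $d$ blocks. This number is at most $(kA)^D$, and its mean is
$D!\,d!^{k+1-m}(kA/m)^D$. With Lemma \ref{lem:vol} we obtain (a) and (b).

On a common resolution, the linear systems in \eqref{eq:pert} have nef moving parts $\alpha_g$,
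with average $\alpha$. We have $\alpha_g\alpha^{D-1}=\alpha^D=M$ by symmetry. The Hodge Index
Theorem gives $(\beta\beta'\Omega)(\alpha^2\Omega)\le2(\alpha\beta\Omega)(\alpha\beta'\Omega)$
for nef $\beta,\beta'$ and any product $\Omega$ of $D-2$ nef classes. Induction gives
$\alpha_{g_1}\cdots\alpha_{g_t}\alpha^{D-t}\le2^{t^2}M$, which is (c).
\end{proof}

Let $\cG$ be the hypergraph of all $AD$ minors in the blocks. For $S\subseteq\cG$, let $\cyc(S)$
be the first Betti number of the incidence graph. A connected $S$ thus has $d|S|+1-\cyc(S)$
points.

\begin{lemma}\label{lem:sparse}
For each fixed $K$ there is $\delta_0>0$ such that the following hold whp.
\begin{enumerate}
\item[(a)] All degrees in $\cG$ are at most $\log m$. For each fixed $\delta$, any $\delta m$
points meet at most $C\sqrt\delta\,m$ minors, with $C$ independent of $\delta$.
\item[(b)] Every connected $S$ with $|S|\le\delta_0m$ has $\cyc(S)\le1+|S|/K$. In particular,
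any $n$ points contain $O(n)$ minors of $\cG$.
\item[(c)] There are at most $\log m$ cycles with at most $K$ minors.
\end{enumerate}
\end{lemma}

\begin{proof}
In the model of Lemma \ref{lem:law}(b), Chernoff bounds show that (a) fails with superpolynomially
small probability. If $t$ minors violate (b), they lie on $v<(d-1/K)t$ points. In the same model
this has probability at most
$\sum_v\binom mv(Cv^k/(tm^d))^t\le(C'(t/m)^{1/K})^t$. For small $\delta_0$, the sum over
$t_0\le t\le\delta_0m$ beats the factor $m^C$ if $t_0$ is a large constant. By Lemma
\ref{lem:law}(c), a fixed hypergraph with $t$ minors and $v$ points has $O(m^{v-dt})$ copies on
average. This settles $t<t_0$, and it gives (c).
\end{proof}

Omit one equation. The others define a smooth curve in $X$, possibly empty or disconnected. Let
$\cC$ be its smooth completion. Let $n_g$ be the number of solutions when the omitted block is
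$g$, and let $\bar n=\EE_g n_g$. Thus $\bar n$ has mean $M$. Given a frame, let $e_i$ be the
degree of $x_i\colon\cC\to\PP^d$. Then
\begin{equation}\label{eq:degrees}
n_g\le\sum_{i\text{ in }g}e_i\qquad\text{and}\qquad
\EE_{\rm frame}\sum_{i=1}^me_i\lesssim m\,\bar n .
\end{equation}
The first bound is clear. For the second, note that the ratios of the $P_{g'}$ include
$\ell(x_a)\ell'(x_b)/\ell'(x_a)\ell(x_b)$, where $\ell,\ell'$ are hyperplanes spanned by disjoint
sets of other points of $g$. So every cross-ratio of $k+2$ points of $g$ is a fixed rational
function of these ratios. Hence $e_i\lesssim n_g$ whenever $g$ contains $i$ and the frame.
Now take averages.

\begin{lemma}\label{lem:k3}
With probability bounded away from zero, no two blocks share two points.
\end{lemma}

\begin{proof}
Let $Y$ count the pairs of blocks that share two points. By Lemma \ref{lem:law}(c),
$\EE Y=O(1)$. Moreover, the probability that one of these shared points has degree above $K$ is
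$O(1/K)$.

Condition on all equations but the last, and assume their degrees are at most $\log m$. The law
of the last block is proportional to $n_g$. By \eqref{eq:degrees}, it shares two points with
another block with probability $O(\log m/m)$. It does so at points of degree at most $K$ with
probability $O(K/m)$. Summing over the $D$ blocks, we get for $j\ge1$
$$\Pr(Y=j)\lesssim K\Pr(Y<j)+1/K+o(1).$$
If $\Pr(Y=0)\to0$ along a subsequence, then $\Pr(Y=j)\to0$ for every $j$. This contradicts
$\EE Y=O(1)$.
\end{proof}

For $k=3$ we restrict from now on to the event in Lemma \ref{lem:k3}.

\section{Counting boxes}\label{sec5}

Fix nested partitions of $\PP^d$ into cells of diameter $\asymp s$ and measure $\asymp s^{2d}$,
one for each dyadic $s$. An {\em $s$-box} is a product of $m$ cells. There are at most
$C^ms^{-2dm}$ of them. Our strategy is to specify the box containing $x$, to count the blocks
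compatible with it, and then to apply Lemma \ref{lem:law}(a).

Put $\eps=1/\log m$. A $d$-set $B$ is {\em spread} if the centers of the $r$-cells of its points
have wedge product at least $\eps$. The minor $J_j$ is {\em sturdy} if its $d$-subsets have
$|x_B|\ge\sqrt\eps$ and the block $g_j$ has distance at least $\sqrt\eps$ from $\{R_g=0\}$.

\begin{lemma}\label{lem:sturdy}
Whp, all but $o(m)$ minors in $H$ are sturdy.
\end{lemma}

\begin{proof}
Fix the $s$-box for $s=\sqrt\eps$. Each block is confined to a fraction $O(s^2)$ of all blocks.
It is confined to a fraction $O(s^4)$ if its minor is not sturdy. So $\delta m$ exceptions have
probability at most $C^ms^{2\delta m}=o(1)$.
\end{proof}

\begin{proposition}\label{prop:entropy}
Fix $\gamma>0$. Any given family of at most $m^{(d^2-\gamma)m}$ boxes of size $m^{-d/2}$ contains
$x$ with probability $o(1)$.
\end{proposition}

\begin{proof}
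For $U\subseteq[m]$, let $F_i^U(s)$ be $m^{-d}$ times the number of spread sets
$B\subseteq U\setminus\{i\}$ with $|p_{B\cup i}|\le s$. We prove the following for each
$\beta<d/2$:
\begin{quote}
$(*_\beta)$ Whp some $U$ of size $m-o(m)$ has $F^U_i(s)\le s^2\log m$ for all $i\in U$ and
$s\ge m^{-\beta}$.
\end{quote}
This suffices. Indeed, given $U$ and the box, all but $o(m)$ minors of $H$ lie in a known list of
size $O(Nm^{-2\beta}\log m)$. So the probability in question is at most
$m^{(d^2-\gamma-2\beta d+o(1))m}+o(1)$.

For $m^{-\beta}=s_0$ we may take $U=[m]$, by \eqref{eq:coarse}. Fix a target $\beta^*<d/2$. We pass
from $\beta$ to $\beta+\zeta\le\beta^*$, with a step $\zeta$ that depends only on $\beta^*$. Let
$U$ be as in $(*_\beta)$ and $s=m^{-\beta-\zeta}$. Call $i\in U$ {\em rich} if
$F_i^U(s')>s'^2\log m$ for some $s'\ge s$. We must show that the number $n$ of rich points is
$o(m)$.

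Select each rich point with probability $1/(4d)$. This shows that some set $U'$ of at least
$n/(8d)$ rich points keeps half of each count when $U$ is replaced by $U\setminus U'$. Fix the
cells of the points outside $U'$, and a representative configuration for them. Let $\lambda$ give
mass $m^{-d}$ to the form $x_B$ for each spread $B\subseteq U\setminus U'$.

Suppose $B\ne B'$ are at angle at most $\theta\ge s$. Apply $(*_\beta)$ to $B$ and one point of
$B'\setminus B$, and apply \eqref{eq:hyp} to another point of $B'$. Including the pairs $B=B'$,
we find that such pairs have measure
$$O\bigl(m^{-d}+m^{2\zeta}\theta^2(\theta^2+r)\log m\bigr).$$
We have $f_{s_0}\lesssim1$ by \eqref{eq:coarse}. So Lemma \ref{lem:radon} confines each point of
$U'$ to cells of total measure at most $m^{-\kappa}$. Here $\kappa>0$ depends only on $\beta^*$,
provided $\zeta$ is small. The number of possible $s$-boxes is therefore at most
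\begin{equation}\label{eq:boxes}
C^ms^{-2dm}\,m^{-\kappa n/(8d)} .
\end{equation}

Fix the box, $U$ and the rich set. All but $o(m)$ minors of $H$ are sturdy and lie in $U$. Those
with a point that is not rich lie in a list of size $O(Ns^2\log m)$. There are $O(n)$ others, by
Lemma \ref{lem:sparse}(b), and they lie in a list that is $m^{2\zeta}$ times longer. So the
probability of having $n$ rich points is at most $m^{o(m)+C\zeta n-\kappa n/(8d)}$. For small
$\zeta$ this forces $n=o(m)$.
\end{proof}

Call a point $i$ {\em ordinary} at $x$ if $F_i^{[m]}(s)\le m^{1/20}s^2$ for all $s\ge m^{-3/4}$.

\begin{corollary}\label{cor:ordinary}
Whp, all but $o(m)$ points are ordinary.
\end{corollary}

\begin{proof}
Given the other points, the mean of $F_i^U(s)$ over $x_i\sim\sigma$ is $O(\eps^{-2}s^2)$.
Markov's inequality and the selection argument above give the bound \eqref{eq:boxes}, with
$\kappa=1/30$ and $s=m^{-d/2}$, for configurations with $n$ exceptions. Now apply Proposition
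\ref{prop:entropy}.
\end{proof}

\begin{proposition}\label{prop:extra}
Fix $\Delta$. Whp the following holds. Let $E$ be any set of minors outside $H$ with maximum
degree at most $\Delta$, with $|p_I(x)|\le m^{-k}$ for all $I\in E$, and with all their
$d$-subsets spread. Then $|E|=o(m)$.
\end{proposition}

\begin{proof}
Suppose $|E|\ge\delta m$. Color the points at random with $q$ ordered colors, and assign each
minor to its point of highest color. Call a family {\em orderly} if, for each $i$, the minors
assigned to $i$ meet only in $i$, and all their points have distinct colors.

By Lemma \ref{lem:sparse}(a), half of the minors $I\in E$ use only points of bounded degree in
$H\cup E$. With probability bounded below, uniformly for large $q$, such an $I$ gets distinct
colors that are lower than all other colors on the minors meeting it. Then no other minor is
assigned to its top point. Keep these $I$. From $H$, delete the minors that are not sturdy, that
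meet a point of very large degree, that share two points with another minor of $H$, or that are
involved in a color clash. For large $q$ this costs an arbitrarily small multiple of $m$. We
obtain a coloring and an orderly family of bounded degree and of size at least $(d+\delta')m$,
with a constant $0<\delta'\le1$.

Put $\rho^2=m^{-d-a}$, with $a>0$ small. Throughout the box of size $\rho/C$ that contains $x$,
these minors are at most $\rho$, their $d$-subsets have norm at least $\eps/2$, and $W\le2r$.
We claim that, for each coloring, such configurations have $\sigma^m$-measure at most
$C^mm^{-a(d+\delta'/2)m}$. Then they contain at most $C^mm^{(d^2-a\delta'/2)m}$ of these boxes,
and Proposition \ref{prop:entropy} finishes the proof.

For each sequence $\Pi=(\Pi_1,\ldots,\Pi_h)$ of disjoint $d$-sets of colors, we define a set
$Z_\Pi\subseteq\PP^d$ that depends only on the points with these colors. Start from
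$Z_\emptyset=\PP^d$. Given $Z=Z_{(\Pi_1,\ldots,\Pi_{h-1})}$, single out one color in $\Pi_h$. Let
$B'$ run over the $(d-1)$-sets with the other colors of $\Pi_h$, each with mass $m^{1-d}$, and let
$z$ be distributed by $\sigma|_Z$. Let $\lambda$ be the law of the form $z\wedge x_{B'}$,
restricted to norms at least $\eps/2$.

By \eqref{eq:hyp}, pairs at angle at most $\theta$ have measure $O(\theta^2(\theta^2+r))$. So
Lemma \ref{lem:radon} gives $\|f_\rho-f_{s_0}\|^2\le m^{-3\kappa}$, where $\kappa>0$ depends only
on $k$. Call a point $i$ of the singled-out color {\em exceptional} if
$|f_\rho-f_{s_0}|(x_i)>m^{-\kappa}$. Let $Z_\Pi$ consist of those $z\in Z$ with
$|z\wedge x_{B'}|\ge\eps/2$ and $|\det(z,x_{B'},x_i)|\le\rho$ for some $B'$ and some $i$ that is
not exceptional. Using \eqref{eq:coarse},
$$\sigma(Z_\Pi)\le m^{d-1}\rho^2\sum_if_\rho(x_i)\lesssim m^{-a}\bigl(\sigma(Z)+m^{-\kappa}\bigr).$$
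Hence $\sigma(Z_\Pi)\lesssim m^{-ah}$, provided $aq<\kappa$.

Given the other colors, the points of one color are exceptional independently, each with
probability at most $m^{-\kappa}$. So having $\delta''m$ exceptional points for some $\Pi$ has
measure at most $C^mm^{-\kappa\delta''m}$. Otherwise, and for small $\delta''$, at least
$(d+\delta'/2)m$ minors of our family avoid all exceptional points. A point to which $h$ of them
are assigned lies in a set $Z_\Pi$, where $\Pi$ has length $h$ and uses only lower colors.
Exposing the colors in order gives the bound $C^mm^{-a(d+\delta'/2)m}$. The claim follows if
$a(d+1)<\kappa\delta''$.
\end{proof}

\section{From approximate to exact vertices}\label{sec6}

This section is devoted to the following result.

\begin{theorem}\label{thm:exact}
Whp there is a vertex $(H,x')$ within distance $\eta_1^{1/2}$ of $x$ such that:
\begin{enumerate}
\item[(a)] no minor in $\cG\setminus H$ vanishes at $x'$, and $x$ is the only solution of the
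perturbed equations within that distance of $x'$;
\item[(b)] any $d$ points of a minor in $H$ are independent at $x'$;
\item[(c)] two minors in $H$ with a common point span different hyperplanes at $x'$.
\end{enumerate}
\end{theorem}

We first prove transversality for most equations, and then we use sparsity to treat the rest.
Call an index $j$ {\em free} if there is a tangent vector $v_j$ to $(\PP^d)^m$ at $x$ with
\begin{equation}\label{eq:free}
\|v_j\|\le m,\qquad|\dd p_{J_j}(v_j)|\ge m^{-2},\qquad|\dd x_B(v_j)|\le m\,|x_B|^{1/2}
\end{equation}
for all {\em local} sets $B$. These are the sets of at most $k$ points that lie in one block, or
in two intersecting blocks, other than $g_j$.

\begin{lemma}\label{lem:free}
Whp, all but $o(m)$ indices are free.
\end{lemma}

\begin{proof}
By symmetry it suffices to show that a given $j$ is free whp. Let $\cC$ be the curve of the other
equations, whose degrees we may assume to be at most $\log m$. Choose a random frame. Whp the
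change from frame coordinates to the balanced representative of $x$ has condition number at most
$\log\log m$. Also, whp $J_j$ is sturdy and its points are ordinary. We count only solutions with
these properties.

{\em A hyperbolic metric.} Remove from $\cC$ the isolated zeros of the coordinates of $x_B$ for
all local $B$. Also remove the points where a ratio of two coordinates of some $x_i$ is $0$, $1$
or $\infty$. This leaves a hyperbolic curve $\cC^\circ$ that contains $x$ almost surely. There are
$O(\log^2m\sum e_i)$ punctures.

To bound the genus, take a generic linear function $y$ of the affine coordinates. The Jacobian
determinant of $y$ and the $D-1$ equations has degree at most $\log m$ in each $x_i$. So it has at
most $\log m\sum e_i$ zeros on $\cC$. It vanishes at least to the order of $\dd y$. Indeed, the
orders agree where the equations have full rank, and elsewhere the order of $\dd y$ is less than
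the multiplicity of the branch. Hence $|\chi(\cC^\circ)|\lesssim\log^2m\sum e_i$.

By the thick--thin decomposition \cite{Bus}, $\cC^\circ$ is covered by $O(|\chi(\cC^\circ)|)$
{\em pieces}. These are small hyperbolic discs, thin collars and cusps. They can be enlarged by a
fixed modulus while keeping bounded overlap. Each coordinate ratio omits three values, so it has
small spherical oscillation on each enlarged piece. For discs this is the Schwarz--Pick Lemma. On a
thin annulus the ratio either maps into a cusp, or it lifts to a bounded function, whose Laurent
series gives the bound. Thus, on each enlarged piece, the $x_i$ are bounded holomorphic vectors
with one coordinate equal to $1$. Let $M_i$ be the oscillation of $x_i$ on a slightly enlarged
piece. It is controlled by the area of the image, so the sum of $M_i^2$ over all pieces is
$O(e_i)$.

Let $v_j$ be tangent to $\cC^\circ$ at $x$, of hyperbolic length one. A bounded holomorphic
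function $f$ without zeros satisfies $|\dd f(v_j)|\lesssim|f|^{1/2}$, by Cauchy's estimate for
$\sqrt f$. This gives the first and third conditions in \eqref{eq:free}. So $j$ is free unless
$p_{J_j}$ has hyperbolic gradient at most $1/m$ at $x$.

{\em Counting tangencies.} Put $\delta=m^{-1/8}$. Cover each disc by $O(\delta^{-2})$
{\em patches}, which are discs of relative radius $\delta$. On an annulus $\varrho<|z|<1$, take
$\{|z|\le\delta^2,\ \varrho/|z|\le\delta^2\}$ as one patch, and cover the rest by
$O(\delta^{-2}\log m)$ discs of radius $\delta|z|$.

{\em List} a minor $J$ for a patch if the patch contains a {\em witness}. This is a point where
the frame is well conditioned, the points of $J$ are ordinary, its $d$-subsets have norm at least
$\sqrt\eps$, and $p_J$ has size at most $\eta_1$ and gradient at most $1/m$. Let $i\in J$ have the
largest $M_i$. By Taylor or Laurent expansion, $|p_J|\lesssim M_i\delta^2+1/m$ on the whole patch.
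Fix $i$ and one witness. At that witness, all listed minors with the same $i$ are this small, and
their $d$-subsets are spread. Since $i$ is ordinary there, their number is at most
$m^{d+1/20+o(1)}(M_i^2\delta^4+m^{-3/2})$. Summing over $i$, patches and pieces, the total length
of the lists is at most
$$m^{d-1/5+o(1)}\sum e_i .$$

The lists do not depend on $g_j$, which contains a given minor with probability $A/N$. We need
only consider blocks that have distance at least $\sqrt\eps$ from $\{R_g=0\}$ somewhere in the
patch. For these, $R_g\ge1/m$ and $|\lambda_g|\lesssim T$ on the doubled patch. So
\eqref{eq:pert} has on average $\int\dd\dd^c\lambda_g\lesssim T$ zeros in the patch. By
\eqref{eq:degrees}, the expected number of solutions in question is at most
$Tm^{-1/5+o(1)}M=o(M)$.
\end{proof}

Choose any two indices. Call them {\em stuck}, together with all indices that are not free, and
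let $n_0=o(m)$ be the number of stuck indices. Let $\Theta$ be the matrix whose columns are the
remaining $v_j$ and the vector fields of a basis of $\mathfrak{sl}_k$. By \eqref{eq:free}, it has
$dm-n_0$ singular values between $m^{-C}$ and $m^C$.

For a set $S$ of minors, let $\cork_\tau(S)$ be the largest dimension of a space of covectors
$\xi$, supported on the points of $S$, with $\|\xi\Theta\|\le\tau\|\xi\|$. Then
\begin{equation}\label{eq:cork}
\cork_\tau(S)\le n_0\qquad\text{for }\tau\le m^{-C}.
\end{equation}
A point is {\em private} in $S$ if it lies in exactly one minor of $S$. Put
$\eta_2=e^{-\sqrt T}$ and $\tau_*=e^{-T^{1/4}}$.

\begin{lemma}\label{lem:peel}
Whp, every minor in $\cG\setminus H$ exceeds $\eta_2$ at $x$, and every $d$-subset of a minor in
$H$ has $|x_B|\ge\tau_*$.
\end{lemma}

\begin{proof}
Any index can be declared stuck, so it suffices to treat the stuck blocks. Let $S$ consist of
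their minors of size at most $\eta_2$. Then $n_0\le|S|=o(m)$. We shall remove all minors from $S$,
in rounds, while decreasing $\tau$ and maintaining
\begin{equation}\label{eq:inv}
\cork_\tau(S)\le|S| .
\end{equation}
We start from \eqref{eq:cork}, with $C$ large.

{\em Local relations.} Put $\theta_1=1/2$ and $\theta_{j+1}=(\tau\theta_j)^4$. For $I\in S$, let
$B_I\subseteq I$ be a smallest set with $|x_{B_I}|\le\theta_{|B_I|}$. It exists since we shall
always have $\theta_k\ge\tau_*$. Write $\theta=\theta_{|B_I|-1}$ and fix any $i\in B_I$. The
derivative of $x_{B_I}$ with respect to $x_i$ has $k+1-|B_I|$ singular values $\gtrsim\theta$.
Together with \eqref{eq:free}, this gives a space $E_I$ of covectors supported on $B_I$ such that
$$\dim E_I=k+1-|B_I|,\qquad\|\xi_i\|\gtrsim\theta\|\xi\|,\qquad
\|\xi\Theta\|\lesssim m^2\tau^2\theta\|\xi\|\qquad(\xi\in E_I).$$

If $B_I$ contains a private point, we take that point as $i$ and call $I$ {\em removable}. Let $S'$
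arise by deleting some removable minors. The component in $E_I$ of a sum of covectors can be read
off at $i$. Hence
\begin{equation}\label{eq:remove}
\cork_{\tau^2\theta_k}(S')\le\cork_\tau(S)-\sum_{I\in S\setminus S'}\dim E_I .
\end{equation}
This preserves \eqref{eq:inv}.

{\em Forests.} If $F\subseteq S$ has no cycles, we claim that
\begin{equation}\label{eq:forest}
\sum_{I\in F}\dim E_I\le\cork_\tau(S)\le|S| .
\end{equation}
Restricting a covector to $\mathfrak{sl}_k$ gives its {\em moment}. For a covector at one point,
the moment has comparable norm. For $\xi_I\in E_I$, the total moment is
$O(m^2\tau^2\|\xi_I\|)$. Let $\xi=\sum_{I\in F}\xi_I$ and $a\in I$. Add up the moments of $\xi$
over the connected component of $a$ in $F\setminus\{I\}$. Up to these small errors, the result is
the moment of $\xi_I$ at $a$. Hence $\|\xi_I\|\lesssim m\|\xi\|$ for all $I$. So the sum of the
$E_I$ is direct, and $\|\xi\Theta\|\le\tau\|\xi\|$ on it. This proves \eqref{eq:forest}.

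We apply this to a forest obtained by deleting at most $\cyc(S)$ minors that lie on cycles. Let
$n_I$ be the number of private points of $I$. A component with $t$ minors has at least
$(k-2)t+2-2\cyc$ private points, and each deleted minor has at most $k-2$ of them. So this
component contributes at least $t+(k-2)t+2-(k+1)\cyc$ to $\sum_{I\in F}(1+n_I)$. By Lemma
\ref{lem:sparse}(b) with $K$ large, this is at least $4t/3$. Here we use that, for $k=3$, every
cycle has at least three minors. Thus at least $|S|/(3k)$ minors have a private point. A minor
that is not removable has $\dim E_I\ge1+n_I$. So \eqref{eq:forest} shows that in fact at least
$|S|/(3k)$ minors are removable.

{\em Controlling the precision.} One use of \eqref{eq:remove} multiplies $\log(1/\tau)$ by a
constant. This is affordable once $|S|<K\log m$, since $O(\log\log m)$ rounds then remain.

If $|S|\ge K\log m$, then Lemma \ref{lem:sparse} gives $\cyc(S)\le3|S|/K$. By \eqref{eq:forest},
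at most $6|S|/K$ minors have $B_I\ne I$. For the others, $E_I$ is spanned by $\dd p_I$, which
satisfies the much stronger bound $\|\dd p_I\Theta\|\lesssim m^2\eta_2^{1/2}$. So we can remove
them in several successive rounds with the same $\theta_k$, and each round only multiplies $\tau$
by $\theta_k$. After $O(\log K)$ rounds, at most $36k|S|/K$ minors remain, and $\log(1/\tau)$ has
grown by a factor $O(\log K)$. The implied constants do not depend on $K$. Over the whole process,
$$\log(1/\tau)\le m^{O(\log\log K/\log K)+o(1)} .$$
For large $K$ this is at most $T^{1/5}$. Hence $\theta_k\ge\tau_*$ throughout.

At the end $S$ is empty, so equality holds in \eqref{eq:inv}. Any slack would have persisted, by
\eqref{eq:remove}. Therefore $|S|=n_0$ at the start, and each minor had $B_I=I$ when it was
removed. These are the two assertions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
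The stuck minors of $H$ can be removed at private points in $O(\log m)$ rounds. By Lemma
\ref{lem:peel}, their differentials form a triangular system with pivots $\gtrsim\tau_*$. In any
linear combination of the $\dd p_J$ for $J\in H$, the remaining coefficients are recovered by pairing
with the $v_j$. Hence the Jacobian of $(p_J)_{J\in H}$ has least singular value at least
$e^{-T^{1/3}}$. This remains true on the slice given by a well-conditioned frame.

Newton's method now produces the vertex $(H,x')$. Near $x'$, divide each equation \eqref{eq:pert}
by $a_0$ and by the other minors of its block. By Lemma \ref{lem:peel}, on the ball of radius
$\eta_2^2$ the result is $p_J+O(\eta^{1/2})$ in the $C^1$ norm. This map is injective on the ball.
Parts (a) and (b) follow.

Suppose that (c) fails for $J$ and $J'$, and declare their indices stuck. By Lemmas
\ref{lem:sparse}(b) and \ref{lem:k3}, $J'$ has two points $a,a'$ outside $J$. Let $I$ consist of
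$a$ and $d$ points of $J$. This is a local set, and $|p_I(x)|\lesssim\eta_1^{1/2}$. The covectors
$\dd p_{J'},\dd p_I,\dd p_J$ are triangular, with pivots at $a'$, at $a$, and at a point of $J$.
Hence $\cork_{\eta_2}(\{J,J'\})\ge3$.

By Lemma \ref{lem:sparse}(b), the other $n_0-2$ stuck minors can be removed at private points, in
$O(\log m)$ rounds, while $J$ and $J'$ are kept. Indeed, the count of private points above applies
until boundedly many minors are left. After that, each component has at most one cycle, which
again forces a private point outside $J\cup J'$. As in \eqref{eq:remove}, each of these minors adds
one to the corank. The total $n_0+1$ contradicts \eqref{eq:cork}.
\end{proof}

\section{Unexpected incidences}\label{sec7}

It remains to convert solutions into a count of vertices, and to bound their defects.

\begin{proof}[Proof of Theorem \ref{thm:vertices}]
Consider a vertex $(H,x')$ with $W(x')\le2r$. For a minor $I$, let $w_I$ be the probability that
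a random block containing $I$ has no other minor vanishing at $x'$. By \eqref{eq:hyp},
$w_I=1-O(r)$. The {\em weight} of the vertex is $w=\prod_{I\in H}w_I$. With probability
$D!\,(A/N)^Dw$, the $D$ independent blocks contain the minors of $H$, one in each, and no other
vanishing minor. By \eqref{eq:unstable}, requiring also that all $R_g(x')\ne0$ changes this by a
factor $1-o(1)$. In that case the vertex deforms to a solution in $X$ as $\eta\to0$. The generic
number of solutions does not depend on $\eta$. So $M\le M_0$ gives
\begin{equation}\label{eq:total}
\text{the total weight of all vertices with $W\le2r$ is at most }(1+o(1))\cV .
\end{equation}

Call a vertex {\em good} if it comes from a solution with all the properties that were shown to
hold whp. By Proposition \ref{prop:barrier} and Theorem \ref{thm:exact}(a), the good vertices have
total weight at least $(1-o(1))\cV$ if $k\ge4$. For $k=3$ their weight is $\gtrsim\cV$, by Lemma
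\ref{lem:k3}. Weights are at most $1$. So it suffices to show that good vertices have defect
$o(1)$, apart from weight $o(\cV)$.

{\em Circuits are long.} Let $I\notin H$ vanish at a good vertex, with $\dd p_I\ne0$, and let
$S=C_I\setminus\{I\}$. By Theorem \ref{thm:exact}(b,c), every point of $S$ outside $I$ lies in at
least three minors of $S$. If $S$ has $v$ points, then $k|S|\ge3v-2k$. Suppose
$|S|\le\delta_0m$. Then $v\ge(d-1/K)|S|$ by Lemma \ref{lem:sparse}(b), and so $|S|\le2$. But then
all points of $S$ lie in $I$, which is absurd. Hence $|S|>\delta_0m$.

{\em Few minors vanish.} For each $x'$, consider the vanishing minors whose $d$-subsets have norm
at least $2\eps$. Fix a maximal subfamily $\mathcal K$ of degree at most $\Delta$, depending only on
$x'$. At a good vertex, $|\mathcal K\setminus H|=o(m)$ by Proposition \ref{prop:extra}. So only
$O(m/\Delta)$ points have degree $\Delta$ in $\mathcal K$. Each sturdy minor in
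$H\setminus\mathcal K$ contains such a point, by maximality. For a large constant $\Delta$, Lemmas
\ref{lem:sparse}(a) and \ref{lem:sturdy} thus give $|H\setminus\mathcal K|\le\delta_0m/2$.

Let $I\notin H\cup\mathcal K$ be a vanishing minor with $\dd p_I\ne0$. There are at least
$\delta_0m/2$ choices of $J\in C_I\cap\mathcal K$. Exchanging $J$ for $I$ gives a vertex $(H',x')$
of comparable weight. Each $(H',x')$ arises from at most $D\cdot|\mathcal K\setminus H'|=o(m^2)$
exchanges. By \eqref{eq:total}, the number of such $I$, summed with weights over the good vertices,
is $o(m\cV)$. So, apart from weight $o(\cV)$, only $o(m)$ minors outside $H$ vanish with nonzero
differential.

Finally, suppose that a minor vanishes together with its differential. Then some $d$ points are
dependent, and hence some $d$ points have rank exactly $d-1$. By \eqref{eq:hyp}, these lie in
$m-o(m)$ vanishing minors with nonzero differential. At most $\log m$ of them belong to $H$. This
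has just been excluded. The defect is therefore at most $o(m)/(\delta_0m)=o(1)$.
\end{proof}

\begin{remark}
The bounded factor for $k=3$ comes from pairs of minors with two common points. Such a pair
forces either a collision or four collinear points, and it is expected to occur with probability
bounded away from $0$ and $1$. A heuristic count of these strata suggests that
$\cN^{(3)}_m\sim e^{-20}\,\cV$. We have not proved this. Our estimates are also not uniform in $k$.
\end{remark}

\end{document}
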